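\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Sm}{{\mathcal S}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Hm}{{\mathcal H}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\Prob}{{\operatorname{\mathsf {Prob}}}}
\newcommand{\cov}{{\operatorname{\mathsf {cov}}}}
\newcommand{\rest}{{\mathord{\restriction}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The exact threshold for small sets of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the gauge functions $h$ for which every subset of $2^\omega$ of
$h$-Hausdorff measure zero is small. When $h(t)/t$ is nonincreasing, the
condition is $\int_0^1h(t)t^{-3/2}\,dt=\infty$. In particular, the least
dimension of a set which is not small is $1/2$.
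\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be the fair coin measure on $2^\omega$, and more generally on $2^a$
for $a\subseteq\omega$. Let $\N$ be the ideal of null subsets of $2^\omega$. A
natural number is identified with the set of its predecessors, and $[s]$ is
the set of reals extending a finite partial function $s$.

For a sequence $F=\langle F_n:n\in\omega\rangle$ with $F_n\subseteq 2^n$ put
$$[F]=\{x\in2^\omega:\exists^\infty n\ x\rest n\in F_n\}.$$
For $f\in\omega^\omega$ let $\C_f$ consist of all subsets of the sets $[F]$
such that $|F_n|\le f(n)$ for every $n$. A set is null exactly when it belongs
to $\C_f$ for some $f$ with $\sum_nf(n)2^{-n}<\infty$. Small sets, which go
back to Bartoszy\'nski \cite{Bar88}, are those for which the conditions
$x\rest n\in F_n$ can be replaced by conditions on disjoint sets of
coordinates.

\begin{definition}
A set $X\subseteq2^\omega$ is {\em small} ($X\in\Sm$) if there are a partition
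$\{I_j:j\in\omega\}$ of $\omega$ into nonempty finite sets and sets
$J_j\subseteq2^{I_j}$ such that $\sum_j\mu(J_j)<\infty$ and
$$X\subseteq\{x\in2^\omega:\exists^\infty j\ x\rest I_j\in J_j\}.$$
It is {\em small}$^\star$ ($X\in\Sm^\star$) if the $I_j$ can be taken to be
intervals.
\end{definition}

Two small$^\star$ sets suffice to cover any null set \cite{Bar88}. One is
known to suffice for
\begin{enumerate}
\item null sets of cardinality less than $2^{\aleph_0}$, \cite{Bar88},
\item null $F_\sigma$ sets, \cite{BJ},
\item null filters, \cite{Bar92} (see also \cite{BS}).
\end{enumerate}
Cardinal invariants attached to small sets are studied in \cite{CMS}.
Bartoszy\'nski \cite{Bar88} showed that $\Sm^\star\ne\N$, and Bartoszy\'nski
and Shelah \cite{BS} proved that
$$\Sm^\star\subsetneq\Sm\subsetneq\N.$$
Both examples in \cite{BS} have Hausdorff dimension $1$, since each contains a
set obtained by fixing the coordinates in a set of density zero.

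We find exactly how thin a witness to either strict inclusion can be. For
$f\in\omega^\omega$ and $N\in\omega$ let
$$b_N(f)=\sum_{n\in\omega}\frac{f(n)}{2^{\max(N,\,n-N)}}\in[0,\infty].$$
Our main result (Theorems \ref{main} and \ref{star}) is that, for every $f$,
$$\C_f\subseteq\Sm\iff\C_f\subseteq\Sm^\star\iff
\C_f\cap\Sm\subseteq\Sm^\star\iff\liminf_{N\to\infty}b_N(f)=0.$$
For example, these conditions hold if $f(n)=o(2^{n/2})$, and they fail if
$f(n)\ge\varepsilon2^{n/2}$ for some $\varepsilon>0$ and all $n$.

From this we derive a necessary and sufficient condition on an arbitrary gauge
$h$ for all sets of $h$-Hausdorff measure zero to be small (Theorem
\ref{gauge}). When $h(t)/t$ is nonincreasing, it reads
$$\int_0^1\frac{h(t)}{t^{3/2}}\,dt=\infty.$$
So every set of $\sigma$-finite $\frac12$-dimensional Hausdorff measure is
small$^\star$, while both $\N\setminus\Sm$ and $\Sm\setminus\Sm^\star$ contain
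sets of dimension $1/2$. The last section gives an explicit set of dimension
$1/2$ which is not small, and shows that subgroups, unlike filters, can
consistently be null without being small.

The positive half of the main result adapts the passage from strings to
intervals used in \cite{Bar88}. The negative half takes two ideas from
\cite{BS}: to choose the strings at random, and to look for scales at which no
block of a given partition is dominant. The explicit example uses the
small-bias distribution of Alon, Goldreich, H\aa stad and Peralta \cite{AGHP}.

\section{Preliminaries}

We use the bounded differences inequality in the following form.

\begin{theorem}[McDiarmid \cite{McD}]\label{mcd}
Let $Y$ be a bounded measurable function of finitely many independent random
variables $y_\tau$, $\tau\in D$. Suppose that changing $y_\tau$ alone changes
$Y$ by at most $w_\tau$. Then for $t>0$,
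$$\Prob(Y\le\E Y-t)\le\exp\Bigl(-2t^2\Big/\sum_{\tau\in D}w_\tau^2\Bigr).$$
\end{theorem}

To show that a set is not small we check that it meets certain compact sets.

\begin{definition}
A {\em box} is a set of positive measure of the form
$$K=\{x\in2^\omega:\forall j\ x\rest I_j\in B_j\},$$
where $\{I_j:j\in\omega\}$ is a partition of $\omega$ into nonempty finite
sets and $B_j\subseteq2^{I_j}$. It is an {\em interval box} if the $I_j$ are
intervals. A $G_\delta$ set is {\em thick} if it meets every box, and {\em
thick}$^\star$ if it meets every interval box.
\end{definition}

Since $\mu(K)=\prod_j\mu(B_j)$, positivity means that all $B_j$ are nonempty
and $\sum_j(1-\mu(B_j))<\infty$. Thick sets behave like Falconer's sets with
large intersections \cite{Fal}, by part (3) of the next lemma.

\begin{lemma}\label{thick}
\begin{enumerate}
\item A set which meets every box is not small.
\item If $X$ is thick and $K$ is a box, then $X\cap K$ is comeager in $K$.
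\item A countable intersection of thick sets is thick.
\end{enumerate}
The same holds for interval boxes, small$^\star$ sets and thick$^\star$ sets.
\end{lemma}
\begin{proof}
Given $I_j$ and $J_j$ with $\sum_j\mu(J_j)<\infty$, let
$B_j=2^{I_j}\setminus J_j$ if $\mu(J_j)<1/2$, and $B_j=2^{I_j}$ otherwise. The
resulting box misses $\{x:\exists^\infty j\ x\rest I_j\in J_j\}$. This gives
(1).

If $K$ is a box and $K\cap[s]\ne\emptyset$, then $K\cap[s]$ is a box over the
same partition, obtained by shrinking finitely many $B_j$. So $X\cap K$ is a
dense $G_\delta$ subset of $K$, which gives (2). Part (3) follows from the
Baire category theorem in $K$.
\end{proof}

The next lemma is our only information about arbitrary partitions.

\begin{lemma}\label{balance}
Let $\{I_j:j\in\omega\}$ be a partition of $\omega$ into finite sets. For
infinitely many $N$ there is a partition $\omega=G_0\cup G_1\cup G_2$ such
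that each $G_r$ is a (possibly empty) union of blocks $I_j$ and
$|G_r\cap2N|\le N$.
\end{lemma}
\begin{proof}
Suppose that for every large $N$ there is $j_N$ with
$|I_{j_N}\cap2N|\ge N+1$. Disjoint sets of sizes $N+1$ and $N+2$ do not fit
into $2N+2$, so $j_N=j_{N+1}$ for all large $N$. Then one block is infinite, a
contradiction.

Hence there are infinitely many $N>0$ such that $|I_j\cap2N|\le N$ for all
$j$. For such an $N$ take the least $k$ with
$|\bigcup_{j\le k}I_j\cap2N|>N$. Put $G_0=\bigcup_{j<k}I_j$, $G_1=I_k$ and
$G_2=\bigcup_{j>k}I_j$.
\end{proof}

Let $[2N]^N$ be the family of $N$-element subsets of $2N$. For $u\in[2N]^N$
and $s\in2^{<\omega}$ with $|s|\ge2N$, let
$$V_u(s)=\bigl[s\rest\bigl(u\cup[2N,|s|)\bigr)\bigr].$$
This is a cylinder of measure $2^{N-|s|}$ which contains $[s]$.

\begin{lemma}\label{criterion}
Let $U\subseteq2^\omega$ be open. Suppose that for every $\eta>0$ there is
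$A>0$ with the following property. For every nonempty clopen set $C$ and all
sufficiently large $N$, there is a finitely supported probability measure
$\nu$ on $\{s\in2^{<\omega}:|s|\ge2N,\ [s]\subseteq U\}$ such that
\begin{enumerate}
\item[(a)] $\nu\{s:[s]\subseteq C\}\ge\mu(C)/2$,
\item[(b)] $\nu\{s:V_u(s)\subseteq O\}\le A\mu(O)+\eta$ for every
$u\in[2N]^N$ and every open set $O$.
\end{enumerate}
Then $U$ is thick.
\end{lemma}
\begin{proof}
Let $K$ be the box given by $I_j$ and $B_j$, and put $\delta=\mu(K)$. Take $A$
for $\eta=\delta/12$, and then take $j_0$ such that
$$A\sum_{j\ge j_0}(1-\mu(B_j))<\frac\delta4.$$
The clopen set $C=\{x:\forall j<j_0\ x\rest I_j\in B_j\}$ has measure at least
$\delta$. Choose $N,G_0,G_1,G_2$ by Lemma \ref{balance}, with $N$ so large
that a measure $\nu$ as above exists. For $r<3$ choose $u_r\in[2N]^N$
containing $G_r\cap2N$, and let
$$O_r=\{x:\exists j\ge j_0\ (I_j\subseteq G_r\ \&\ x\rest I_j\notin B_j)\}.$$
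By (b),
$$\sum_{r<3}\nu\{s:V_{u_r}(s)\subseteq O_r\}
\le A\sum_{r<3}\mu(O_r)+3\eta<\frac\delta2.$$
So by (a) there is a string $s$ with $[s]\subseteq U\cap C$ and
$V_{u_r}(s)\not\subseteq O_r$ for each $r<3$.

Pick $x_r\in V_{u_r}(s)\setminus O_r$ and define $x$ by
$x\rest G_r=x_r\rest G_r$ for $r<3$. Since
$G_r\cap|s|\subseteq u_r\cup[2N,|s|)$, the real $x$ extends $s$. Thus
$x\in U\cap C$. Membership in $O_r$ depends only on the coordinates in $G_r$,
so $x\notin O_0\cup O_1\cup O_2$. Therefore $x\in U\cap K$.
\end{proof}

\section{Small sets versus covers of prescribed size}

\begin{theorem}\label{main}
For every $f\in\omega^\omega$ the following are equivalent:
\begin{enumerate}
\item $\liminf_Nb_N(f)=0$,
\item $\C_f\subseteq\Sm^\star$,
\item $\C_f\subseteq\Sm$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $b_N=b_N(f)$.

$(1)\rightarrow(2)$ Suppose that $|F_n|\le f(n)$ for all $n$. Choose
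$0=N_0<N_1<\cdots$ with $2^{N_k}b_{N_{k+1}}\le2^{-k}$ for all $k$. Let
$I_k=[N_k,N_{k+1})$. Let $J_k$ be the set of $t\in2^{I_k}$ which are
compatible with some $s\in F_n$, where $2N_k\le n<2N_{k+1}$. Every $x\in[F]$
satisfies $x\rest I_k\in J_k$ for infinitely many $k$.

A string $s\in F_n$ with $n$ in this range contributes to $J_k$ a set of
measure
$$2^{N_k-\min(n,N_{k+1})}=
\begin{cases}
2^{-\max(N_k,\,n-N_k)}&\text{if }n\le N_{k+1},\\
2^{N_k}\,2^{-\max(N_{k+1},\,n-N_{k+1})}&\text{if }n>N_{k+1}.
\end{cases}$$
Hence $\mu(J_k)\le b_{N_k}+2^{N_k}b_{N_{k+1}}\le3\cdot2^{-k}$ for $k\ge1$, and
$[F]$ is small$^\star$.

The implication $(2)\rightarrow(3)$ is trivial. By Lemma \ref{thick}, the
implication $(3)\rightarrow(1)$ is a consequence of the next lemma.

\begin{lemma}\label{random}
If $\liminf_Nb_N(f)>0$, then $\C_f$ contains a thick set.
\end{lemma}
\begin{proof}
Let $b'_N=\sum_{n\ge N}f(n)2^{-\max(N,n-N)}$. If
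$\sum_nf(n)2^{-n}=\infty$, then every $b'_N$ is infinite. Otherwise
$b_N-b'_N=\sum_{n<N}f(n)2^{-n}2^{n-N}$ tends to $0$ by dominated convergence.
In both cases $\beta=\liminf_Nb'_N>0$.

Let $T=\{(n,i):n\in\omega,\ i<f(n)\}$, and write $n_\tau$ for the first
coordinate of $\tau\in T$. Choose reals $y_\tau$, $\tau\in T$, independently
with distribution $\mu$, and put
$$F_n=\{y_\tau\rest n:n_\tau=n\}.$$
Then $[F]\in\C_f$. We show that $[F]$ is almost surely thick.

Fix a rational $c\in(0,\beta)$, and consider any $N$ so large that
$2^{-N}\le c<b'_N$. For $\tau\in T$ with $n_\tau\ge N$ put
$$s_\tau=y_\tau\rest\max(2N,n_\tau),\qquad w_\tau=2^{-\max(N,\,n_\tau-N)}.$$
Note that $\mu(V_u(s_\tau))=w_\tau$ for every $u\in[2N]^N$. The weights
$w_\tau$ are at most $2^{-N}$ and their sum is $b'_N$. So we can fix a finite
set $D$ of these indices, depending on $c$ and $N$ but not on the $y_\tau$,
such that $W=\sum_{\tau\in D}w_\tau$ satisfies $c\le W\le2c$. Then
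$$\sum_{\tau\in D}w_\tau^2\le2c\,2^{-N}.$$

For a nonempty clopen set $C$ consider the event
\begin{equation}\label{ev1}
\sum\{w_\tau:\tau\in D,\ y_\tau\in C\}\ge\frac{W\mu(C)}2.
\end{equation}
The left side has expectation $W\mu(C)$. By Theorem \ref{mcd}, the probability
that \eqref{ev1} fails is at most $\exp(-c\mu(C)^22^N/4)$.

Next, for $u\in[2N]^N$ let
$$Y_u=\mu\Bigl(\bigcup_{\tau\in D}V_u(s_\tau)\Bigr).$$
For a fixed real $x$, the events $x\in V_u(s_\tau)$ are independent and have
probabilities $w_\tau$. By Fubini's theorem,
$$\E Y_u=1-\prod_{\tau\in D}(1-w_\tau)\ge1-e^{-W}\ge W-\frac{W^2}2
\ge W-2c^2.$$
Changing $y_\tau$ changes $Y_u$ by at most $w_\tau$. By Theorem \ref{mcd}, the
event
\begin{equation}\label{ev2}
\forall u\in[2N]^N\quad Y_u\ge W-3c^2
\end{equation}
fails with probability at most $4^N\exp(-c^32^N)$.

Both bounds are summable in $N$, and there are countably many pairs $(c,C)$.
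By the Borel--Cantelli lemma, almost surely for every such pair \eqref{ev1}
and \eqref{ev2} hold for all large $N$. Fix reals $y_\tau$ with this property.

We have $[F]=\bigcap_mU_m$, where
$U_m=\bigcup\{[s]:s\in F_n,\ n\ge m\}$. By Lemma \ref{thick} it is enough to
show that each $U_m$ satisfies the hypothesis of Lemma \ref{criterion}. Given
$\eta>0$, take a rational $c\in(0,\beta)$ with $3c\le\eta$, and let $A=1/c$.
Given $C$ and a large $N\ge m$, let $\nu$ be the distribution of $s_\tau$ when
$\tau\in D$ is picked with probability $w_\tau/W$.

For $\tau\in D$ we have $[s_\tau]\subseteq[y_\tau\rest n_\tau]\subseteq U_m$,
because $n_\tau\ge N\ge m$. Once $C$ depends only on the first $2N$
coordinates, (a) follows from \eqref{ev1}. To check (b), fix $u$ and $O$, and
let $D'=\{\tau\in D:V_u(s_\tau)\subseteq O\}$. By \eqref{ev2},
$$W-3c^2\le Y_u\le\mu(O)+\sum_{\tau\in D\setminus D'}w_\tau.$$
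Thus $\sum_{\tau\in D'}w_\tau\le\mu(O)+3c^2$. Dividing by $W\ge c$ gives (b).
\end{proof}
This completes the proof of Theorem \ref{main}.
\end{proof}

The same condition governs the difference between $\Sm$ and $\Sm^\star$.

\begin{theorem}\label{star}
For every $f\in\omega^\omega$, we have $\C_f\cap\Sm\subseteq\Sm^\star$ if and
only if $\liminf_Nb_N(f)=0$.
\end{theorem}
\begin{proof}
One direction is contained in Theorem \ref{main}. For the other it suffices to
find a set $S$ which is small and thick$^\star$. Indeed, if
$\liminf_Nb_N(f)>0$, then Lemma \ref{random} gives a thick $X\in\C_f$. The set
$X\cap S$ belongs to $\C_f\cap\Sm$ and is thick$^\star$, so it is not
small$^\star$.

Divide $\omega$ into consecutive intervals $L_0,L_1,\dots$ with $|L_1|=1$ and
$|L_{2k}|=|L_{2k+3}|=k+1$. Let $R_k$ be the clopen set of reals $x$ for which
$x\rest L_{2k}$ and $x\rest L_{2k+3}$ spell the same word of length $k+1$. Put
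$$S=\bigcap_m\bigcup_{k\ge m}R_k.$$
The sets $L_{2k}\cup L_{2k+3}$, together with $L_1$, partition $\omega$, and
$\mu(R_k)=2^{-k-1}$. Hence $S$ is small.

By Lemma \ref{thick} it remains to show that $\bigcup_{k\ge m}R_k$ meets every
interval box $K$. Let $\delta=\mu(K)$, and let $N$ be a sufficiently large
left endpoint of an interval in the partition of $K$. Then $K=K^-\times K^+$,
where $K^-\subseteq2^N$ and $K^+\subseteq2^{\omega\setminus N}$ satisfy
$\mu(K^-)\ge\delta$ and $\mu(K^+)>1-\delta$. Moreover,
$N\in L_{2k+1}\cup L_{2k+2}$ for some $k\ge m$, so that $L_{2k}\subseteq N$
and $L_{2k+3}\subseteq\omega\setminus N$. The projections of $K^-$ to $L_{2k}$
and of $K^+$ to $L_{2k+3}$ have measures with sum greater than $1$. They
therefore share a word, and $K\cap R_k\ne\emptyset$.
\end{proof}

\section{Small sets versus Hausdorff measures}

A {\em gauge} is a nondecreasing function $h:(0,1]\to(0,\infty)$ with
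$\lim_{t\to0}h(t)=0$. We write $h_n=h(2^{-n})$. Let $\Hm^h$ be the
corresponding Hausdorff measure for the metric
$d(x,y)=2^{-\min\{i:x(i)\ne y(i)\}}$. A set of diameter $2^{-n}$ lies in a
cylinder of the same diameter. Hence $\Hm^h(X)=0$ if and only if for every $k$
the set $X$ can be covered by cylinders $[s]$, $s\in2^{<\omega}$, with
$|s|\ge k$ and $\sum_sh_{|s|}\le2^{-k}$.

It may be cheaper to subdivide a cylinder than to use it whole, so we put
$$\tilde h_n=\inf_{m\ge n}2^{m-n}h_m.$$
If $h(t)/t$ is nonincreasing, then $\tilde h_n=h_n$. In that case condition
(1) below is equivalent to $\int_0^1h(t)t^{-3/2}\,dt=\infty$.

\begin{theorem}\label{gauge}
For every gauge $h$ the following are equivalent:
\begin{enumerate}
\item $\sum_n2^{n/2}\,\tilde h_n=\infty$,
\item every $\Hm^h$-null set is small$^\star$,
\item every $\Hm^h$-null set is small,
\item every small $\Hm^h$-null set is small$^\star$.
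\end{enumerate}
Moreover, there are $G_\delta$ sets $X_0\in\N\setminus\Sm$ and
$X_1\in\Sm\setminus\Sm^\star$ which are $\Hm^h$-null for all gauges $h$ that
fail (1).
\end{theorem}
\begin{proof}
Let $f_0(n)=\lceil2^{n/2}\rceil$, so that $b_N(f_0)\ge f_0(2N)2^{-N}=1$. Let
$X_0\in\C_{f_0}$ be thick, and let $X_1=X_0\cap S$ with $S$ as in the proof of
Theorem \ref{star}. Then $X_0\in\N\setminus\Sm$ and
$X_1\in\Sm\setminus\Sm^\star$.

Suppose that $h$ fails (1), and let $X_0\subseteq[F]$ with
$|F_n|\le f_0(n)$. Choose $m(n)\ge n$ with
$2^{m(n)-n}h_{m(n)}\le\tilde h_n+2^{-n}$. For each $k$, the extensions to
length $m(n)$ of the strings in $F_n$, for $n\ge k$, give a cover of $X_0$ of
total cost at most
$$\sum_{n\ge k}f_0(n)(\tilde h_n+2^{-n}).$$
This tends to $0$ as $k\to\infty$. So $X_0$ and $X_1$ are $\Hm^h$-null, and
(2), (3) and (4) all fail.

Since (2) implies (3) and (4), it remains to prove $(1)\rightarrow(2)$.
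Suppose that $\Hm^h(X)=0$ and $X\notin\Sm^\star$. For each $k$ take a cover of
$X$ as described before the theorem. Let $f(n)$ be the number of distinct
strings of length $n$ used in these covers. Then
$$X\in\C_f\qquad\text{and}\qquad\sum_nf(n)h_n<\infty.$$
By Theorem \ref{main}, $\liminf_Nb_N(f)>0$. The quantities
$$\Phi_j=\sum_nf(n)2^{-\max(j,n)}$$
are nonincreasing in $j$ and satisfy $\Phi_{2N}=2^{-N}b_N(f)$. So there is
$c>0$ such that $\Phi_j\ge c\,2^{-j/2}$ for all $j$. Summing two geometric
series, we obtain
\begin{equation}\label{compare}
\sum_n2^{n/2}\,2^{-\max(j,n)}\le6\cdot2^{-j/2}\le\frac6c\,\Phi_j
\qquad\text{for all }j.
\end{equation}

We now make the standard passage to a concave function. Let
$$g(t)=\inf_mh_m(1+2^mt)\quad(t\ge0),\qquad g_n=g(2^{-n}).$$
Then
$$\tilde h_n\le g_n\le2h_n.$$
For the upper bound take $m=n$. For the lower bound, the term with index
$m\ge n$ is at least $2^{m-n}h_m\ge\tilde h_n$, and the term with index $m<n$
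is at least $h_m\ge h_n\ge\tilde h_n$. In particular $g_n\to0$.

The function $g$ is an infimum of increasing affine functions, so it is
concave and nondecreasing. Hence the slopes $\sigma_m=2^{m+1}(g_m-g_{m+1})$
are nonnegative and nondecreasing in $m$. Write
$\sigma_m=\sum_{j\le m}\lambda_j$ with $\lambda_j\ge0$. Then
$$g_n=\sum_{m\ge n}2^{-m-1}\sigma_m=\sum_j\lambda_j2^{-\max(j,n)}.$$
Multiplying \eqref{compare} by $\lambda_j$ and summing over $j$ gives
$$\sum_n2^{n/2}\,\tilde h_n\le\sum_n2^{n/2}g_n\le\frac6c\sum_nf(n)g_n
\le\frac{12}c\sum_nf(n)h_n<\infty.$$
Thus (1) fails.
\end{proof}

\begin{corollary}\label{half}
Every set of $\sigma$-finite $\frac12$-dimensional Hausdorff measure is
small$^\star$. The least Hausdorff dimension of a set in $\N\setminus\Sm$ is
$1/2$, and the same is true for $\Sm\setminus\Sm^\star$.
\end{corollary}
\begin{proof}
Let $h(t)=\sqrt t/(2+\ln(1/t))$. Then $h(t)/t$ is nonincreasing and $h$
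satisfies (1). Since $h(t)=o(\sqrt t)$, every set of $\sigma$-finite
$\frac12$-dimensional measure is $\Hm^h$-null. This proves the first claim and
the lower bounds. For $\alpha>1/2$ the gauge $t^\alpha$ fails (1), so $X_0$
and $X_1$ have dimension at most $1/2$.
\end{proof}

\section{Two examples}

The threshold is visible in a classical family of sets. The {\em linear
complexity} $L(s)$ of a string $s\in2^n$ is the least $m$ for which there are
$a_0,\dots,a_{m-1}\in\mathbb F_2$ such that
$$s(i+m)=\sum_{k<m}a_ks(i+k)\qquad\text{whenever }i+m<n.$$
At most $4^m$ strings of any given length have $L(s)\le m$. For a real
sequence $g$ let
$$Z_g=\{x\in2^\omega:\exists^\infty n\ \ L(x\rest n)\le n/4+g(n)\}.$$

\begin{theorem}\label{explicit}
If $g(n)\to-\infty$, then $Z_g$ is small$^\star$. If $g(n)=2\log_2n$ for
$n\ge1$, then $Z_g$ is a thick set of Hausdorff dimension $1/2$. Consequently,
$$\Bigl\{x\in2^\omega:\liminf_n\frac{L(x\rest n)}n\le\alpha\Bigr\}$$
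is small if and only if $\alpha<1/4$.
\end{theorem}
\begin{proof}
We have $Z_g\in\C_f$ for $f(n)=\lfloor2^{n/2}4^{g(n)}\rfloor$. If
$g(n)\to-\infty$, then $f(n)2^{-n/2}\to0$, and so
$$b_N(f)=\sum_nf(n)2^{-n/2}\,2^{-|N-n/2|}\longrightarrow0.$$
By Theorem \ref{main}, $Z_g$ is small$^\star$.

Now let $g(n)=2\log_2n$. Then $f(n)\le n^42^{n/2}$ for $n\geq 1$, so $Z_g$ has
dimension at most $1/2$. By Corollary \ref{half} and Lemma \ref{thick}, it is
enough to show that for each $k\ge1$ the open set
$$U_k=\{x:\exists n\ge k\ \ L(x\rest n)\le n/4+2\log_2n\}$$
is thick.

For large $N$ put $m=\lceil N/2+2\log_2N\rceil$. Following \cite{AGHP}, choose
uniformly an irreducible polynomial $Q\in\mathbb F_2[z]$ of degree $m$, and
then choose uniformly a linear functional $\lambda$ on $\mathbb F_2[z]/(Q)$.
Let $\nu$ be the distribution of the string
$s=\langle\lambda(z^i):i<2N\rangle$. This string satisfies the recurrence
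given by $Q$. Hence $L(s)\le m\le N/2+2\log_2(2N)$, and $[s]\subseteq U_k$.

There are at least $2^m/(2m)$ choices of $Q$. For nonempty $a\subseteq2N$, at
most $2N/m$ of them divide $P_a=\sum_{i\in a}z^i$. Therefore
$$\E(-1)^{\sum_{i\in a}s(i)}=\E(-1)^{\lambda(P_a)}
=\Prob(Q\text{ divides }P_a)\le4N2^{-m}.$$
Let $u\in[2N]^N$, and let $\rho$ be the density of the distribution of
$s\rest u$ with respect to $\mu$. By Parseval's identity,
$$\|\rho-1\|_1^2\le\|\rho-1\|_2^2\le2^N\cdot16N^24^{-m}\le16N^{-2}.$$
So $|\nu\{s:s\rest u\in B\}-\mu(B)|\le4/N$ for all $B\subseteq2^u$. Taking
$u=\{0,\dots,N-1\}$ gives (a) of Lemma \ref{criterion} for large $N$. Taking
$B=\{t\in2^u:[t]\subseteq O\}$ gives (b) with $A=1$, as soon as $4/N\le\eta$.
Thus $U_k$ is thick.

The set in the last assertion contains this $Z_g$ when $\alpha\ge1/4$. When
$\alpha<1/4$, it is contained in $Z_{g'}$ for $g'(n)=-(1/4-\alpha)n/2$.
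\end{proof}

Finally, the theorem on null filters quoted in the introduction has no ZFC
analogue for subgroups of $(2^\omega,+)$. Recall that $\cov(\mathcal M)$ is
the least number of meager sets needed to cover $2^\omega$, or equivalently
any nonempty perfect Polish space.

\begin{corollary}\label{group}
Assume $\cov(\mathcal M)=2^{\aleph_0}$. Then $2^\omega$ has a subgroup of
Hausdorff dimension $1/2$ which is not small.
\end{corollary}
\begin{proof}
Let $X$ be a thick set of dimension $1/2$. A translate of a box is a box, so
all translates of $X$ are thick. Every box is perfect, since its nonempty
relatively open subsets have positive measure. List the boxes as $K_\xi$,
$\xi<2^{\aleph_0}$.

Choose reals $x_\xi$ by recursion. The group $H_\xi$ generated by
$\{x_\zeta:\zeta<\xi\}$ has fewer than $2^{\aleph_0}$ elements. So by Lemma
\ref{thick}(2) we can pick
$$x_\xi\in K_\xi\cap\bigcap_{y\in H_\xi}(X+y).$$
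Then $H_{\xi+1}=H_\xi\cup(x_\xi+H_\xi)$ and $x_\xi+H_\xi\subseteq X$. Hence
the group generated by all the $x_\xi$ is contained in $X\cup\{0\}$. It meets
every box, so it is not small, and its dimension is $1/2$ by Corollary
\ref{half}.
\end{proof}

This corollary is the only result here that uses a hypothesis beyond ZFC. We
do not know whether the hypothesis can be removed.

\end{document}
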